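\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\u{{\mathbf u}}
\def\e{\varepsilon}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\div{\operatorname{div}}

\begin{document}

\title{On nonexistence of thin steady Navier--Stokes flows for a plane jet in a counterflow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the plane stationary Navier--Stokes system with a force of order $\sqrt\nu$, supported on a segment and directed against the velocity at infinity. If the stream is fast, there is a symmetric solution close to the uniform flow. We prove that if the stream is slow and the viscosity $\nu$ is small, then no symmetric solution has its strong disturbance confined to a layer of width $O(\sqrt\nu)$. Nothing is assumed about the flow inside the layer. The main tool is a lower bound for the flow force of recirculating Euler flows with vorticity of one sign.
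\end{abstract}

\section{Introduction}

Consider the problem
\begin{equation}\label{NS}
-\nu\Delta\u+(\u\cdot\nabla)\u+\nabla p=\mathbf f,\quad \div\u=0\quad\text{in }\R^2,\qquad
\u(z)\to\u_\infty\ \text{ as }|z|\to\infty,
\end{equation}
where $\mathbf f$ has compact support. A solution with $\nabla\u\in L^2$ is called a \emph{$D$-solution}.

Leray's method \cite{Leray} produces $D$-solutions in plane exterior domains, but loses track of the condition at infinity. Completing the work of Gilbarg and Weinberger \cite{GW} and Amick \cite{Amick}, Korobkov, Pileckas and Russo \cite{KPR} showed that every $D$-solution has a uniform limit. The remaining question is whether this limit can be prescribed. For small data and $\u_\infty\ne0$ it can (Finn and Smith \cite{FS}), and at small Reynolds numbers Leray's solution attains it (Korobkov and Ren \cite{KR}; see also Zhang \cite{Zhang}). Guillod, Korobkov and Ren \cite{GKR} solved \eqref{NS} when $|\u_\infty|$ is large compared with $\mathbf f$, and when both $\u_\infty$ and the total force vanish. They single out solvability for arbitrary $\mathbf f$ and $\u_\infty$ as the key open problem.

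We exhibit an obstruction to solvability. Write $z=(x,y)$ and take
\begin{equation}\label{data}
\u_\infty=(-\lambda,0),\qquad \langle\mathbf f,\boldsymbol\varphi\rangle=2\sqrt\nu\int_{-1}^0\varphi_1(x,0)\,dx .
\end{equation}
This force belongs to the class $H^{-1}$ treated in \cite{GKR}. By a solution we mean a weak solution in $W^{1,2}_{\rm loc}$ which tends to $\u_\infty$ uniformly. It is \emph{symmetric} if $u_1$ is even and $u_2$ is odd in $y$. The force has the order of laminar skin friction, so boundary layer theory suggests that its effect is confined to $|y|\lesssim\sqrt\nu$. Our main result says that this is true for a fast stream and false for a slow one.

\begin{thm}\label{T1}
{\rm(i)} There are absolute constants $\lambda_1,C$ such that for $\lambda\ge\lambda_1$ and $0<\nu\le1$ the problem \eqref{NS}, \eqref{data} has a symmetric $D$-solution with $|\u-\u_\infty|\le C\lambda^{-1/2}$ in $\R^2$.

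{\rm(ii)} Let $0<\lambda\le\frac12$, $0<\vartheta<1$ and $\Lambda>0$. There is $\nu_0>0$ such that for $\nu<\nu_0$ the problem \eqref{NS}, \eqref{data} has no symmetric solution with
\begin{equation}\label{thin}
|\u-\u_\infty|\le\vartheta\lambda\qquad\text{for }|y|\ge\Lambda\sqrt\nu .
\end{equation}
\end{thm}

Condition \eqref{thin} does not lead to the Prandtl equations. It allows any number of eddies, stationary waves of length $\sqrt\nu$, and inviscid collision regions of size $\sqrt\nu$ in which the jet is turned back. Regions of the last kind were proposed by Klemp and Acrivos \cite{KA} for the related problem of a wall moving upstream. We exclude all these structures by means of a theorem on the Euler equations.

Let $H=\{y>0\}$ and let $\G$ be the Green operator of $-\Delta$ in $H$. A \emph{layer} is a flow $\u=(\psi_y,-\psi_x)$ in $H$ such that, for some positive $\ell,C_0,c_0$,
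\begin{equation}\label{layer}
\psi=g-\ell y,\qquad g=\G\omega,\qquad 0\le\omega\le C_0e^{-c_0y},\qquad \div(\omega\u)=0 .
\end{equation}
A layer solves the steady Euler system, with a pressure $p$ vanishing as $y\to\infty$. Its \emph{flow force}
\[
S=\int_0^\infty\bigl(p+u_1(u_1+\ell)\bigr)\,dy
\]
does not depend on $x$. We call a layer \emph{recirculating} if no band of streamlines carries a net flux of vorticity, that is, if $\int_0^\infty\omega\,\eta(\psi)\,u_1\,dy=0$ for all $\eta\in C_c^\infty(\R\setminus\{0\})$.

\begin{thm}\label{T2}
Every recirculating layer has $S\ge0$. If $S=0$, then some sequence of its horizontal translates converges to the uniform flow $(-\ell,0)$, locally uniformly in $\overline H$.
\end{thm}

Theorem~\ref{T1} falls short of a negative answer to the problem of \cite{GKR}. It does not exclude nonsymmetric solutions, nor symmetric ones with eddies much wider than $\sqrt\nu$. We expect that the latter do not exist either, but we have not proved this.

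Bounds for the flow force go back to the work of Benjamin and Lighthill on water waves \cite{BL}. We obtain ours from Brock's continuous Steiner symmetrization \cite{Brock}. Continuous symmetrization was applied to the symmetry of Euler flows in \cite{GPSY,DER}, among others. Sign properties of the Biot--Savart kernel near a wall are used in the spirit of \cite{ISG}, and level sets of the limiting stream function in the spirit of \cite{KPR15}.

\section{Notations and preliminaries}

Throughout, $\omega=\partial_xu_2-\partial_yu_1=-\Delta\psi$. In this section $\psi$ is a layer, and constants depend only on $C_0$, $c_0$ and positive bounds for $\ell$.

The integral of the Green function over the line at height $y'$ equals $\min(y,y')$. Together with local elliptic estimates this gives
\begin{equation}\label{g}
0\le g\le C\min(1,y),\qquad |\nabla g|\le \frac{C}{1+y},\qquad \|\nabla g\|_{C^{1/2}(\overline H)}\le C .
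\end{equation}
Hence layers with given constants form a compact set, with $\psi$ converging in $C^1_{\rm loc}(\overline H)$ and $\omega$ converging weakly$^*$.

We say that a function $\sigma$ is \emph{transported} if $|\sigma|\le C\omega$ and $\div(\sigma\u)=0$. Examples are $\sigma=\omega\,\eta(\psi)$. For such $\sigma$ there is a Lipschitz function $\Phi_\sigma$ with
\[
\nabla\Phi_\sigma=-\sigma\nabla\psi,\qquad \Phi_\sigma\to0\ \text{ as }y\to\infty .
\]
The flux $\F(\sigma)=\int_0^\infty\sigma u_1\,dy=\Phi_\sigma(x,0)$ is independent of $x$. The function $\Phi=\Phi_\omega$ is the Bernoulli pressure $p+\frac12(|\u|^2-\ell^2)$, so that
\begin{equation}\label{S1}
S=\int_0^\infty\Bigl(\Phi+\tfrac12(g_y^2-g_x^2)\Bigr)dy .
\end{equation}
By \eqref{layer} and \eqref{g}, both $S$ and $\F(\omega\eta(\psi))$ are continuous under the convergence above.

The vertical velocity is $u_2(z)=\int_HK(z,z')\omega(z')\,dz'$, where
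\[
K(z,z')=\frac{2(x-x')\,y\,y'}{\pi|z-z'|^2\,|z-\overline{z'}|^2}.
\]
This kernel is antisymmetric, and it is positive for $x>x'$. Put
\[
N(a)=\int_{\{x>a\}}\int_{\{x'<a\}}K(z,z')\,\omega(z)\,\omega(z')\,dz'dz .
\]

\begin{lem}\label{L1}
{\rm(a)} For almost every $a$ one has $S=\int_0^\infty y\,\omega u_1(a,y)\,dy+N(a)$.

{\rm(b)} If $\F(\omega)\le0$, then for $L\ge2$
\[
\frac1{2L}\int_{-L}^L\int_0^\infty\omega\,dy\,dx\le2\ell+C\,\frac{\log L}{L}.
\]
\end{lem}

\begin{proof}
(a) Integration by parts gives $\int\Phi\,dy=\int y\,\omega u_1\,dy$. Next, $-\omega g_x=\frac12\partial_x(g_x^2-g_y^2)+\partial_y(g_xg_y)$. If $\omega$ is cut off to a bounded range of $x$, integration of this identity over $\{x>a\}$ and the antisymmetry of $K$ give $N(a)=\frac12\int(g_y^2-g_x^2)(a,y)\,dy$. The cutoff is removed by monotone convergence on the left and by \eqref{g} on the right.

(b) Let $w=g_y(\cdot,0)$, and let brackets denote the mean over $(-L,L)$. Integrating $\omega=-\Delta g$ over $(-L,L)\times(0,L)$, we find $\langle\int\omega\,dy\rangle=\langle w\rangle+O(L^{-1}\log L)$. The identity $\omega g_y=\frac12\partial_y(g_x^2-g_y^2)-\partial_x(g_xg_y)$ gives $\langle\int\omega g_y\,dy\rangle=\frac12\langle w^2\rangle+O(L^{-1})$. Since $u_1=g_y-\ell$,
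\[
0\ge\F(\omega)\ge\tfrac12\langle w\rangle^2-\ell\langle w\rangle-CL^{-1}\log L ,
\]
and the claim follows.
\end{proof}

We now describe the streamlines. Since $\psi\in W^{2,q}_{\rm loc}$ with $q>2$, almost every $c\neq0$ is a regular value \cite{dP}. For such $c$, the set $\{\psi=c\}$ lies in a horizontal strip away from the axis. It is a locally finite union of disjoint $C^1$ curves, each closed or properly embedded. Each curve separates $H$. Therefore the components of $H\setminus\{\psi=c\}$ are the vertices of a tree whose edges are the curves, and $\psi-c$ has opposite signs on adjacent vertices.

Let $U_c$ be the component of $\{\psi<c\}$ containing all points with large $y$. For $c>0$ let $V_c$ be the component of $\{\psi<c\}$ adjacent to the axis. There are no other components of $\{\psi<c\}$, by the minimum principle for bounded superharmonic functions in a strip. This leaves three possibilities.
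\begin{itemize}
\item $c<0$. Every component of $\{\psi>c\}$ is bounded by a single curve. Let $\Gamma_c^+$ be the curve bounding the component adjacent to the axis.
\item $c>0$ and $U_c=V_c$. Again every component of $\{\psi>c\}$ is bounded by a single curve.
\item $c>0$ and $U_c\ne V_c$. One component of $\{\psi>c\}$ is bounded by two curves, $\Gamma^+_c\subset\partial U_c$ and $\Gamma_c^-\subset\partial V_c$. Each of the others is bounded by a single curve.
\end{itemize}

Let $\sigma$ be transported. Near a point where $\nabla\psi\ne0$ we have $\Phi_\sigma=F(\psi)$ with $F$ Lipschitz, and we may take $\sigma=-F'(\psi)$. Countably many such neighbourhoods cover $\{\nabla\psi\neq0\}$. So for almost every $c$ the function $\sigma$ has a constant value $\sigma(\Gamma)$ on each curve $\Gamma$ of level $c$. Only such levels are considered below. Put $\sigma^\pm(c)=\sigma(\Gamma_c^\pm)$, and $\sigma^\pm(c)=0$ if the curve does not exist.

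Integrate $\partial_y\Phi_\sigma=-\sigma\psi_y$ along the vertical ray from $z$ and substitute $c=\psi$. This gives
\begin{equation}\label{path}
\Phi_\sigma(z)=\int_\R\sum_\Gamma\pm\,\sigma(\Gamma)\,dc .
\end{equation}
Here the sum runs over the path in the tree of level $c$ from the vertex containing $z$ to $U_c$, and the sign is minus when the path leaves $\{\psi>c\}$. In particular,
\begin{equation}\label{flux}
\F(\sigma)=\int_\R(\sigma^--\sigma^+)\,dc .
\end{equation}

Thus a layer is recirculating exactly when $\omega^+=\omega^-$ almost everywhere. In this case $\F(\omega)=0$, and $\omega^+(c)=0$ for $c<0$. Moreover, $\omega$ takes a single value $\omega(W)$ on the curves bounding any component $W$ of $\{\psi>c\}$. If $W_c(z)$ denotes the component containing $z$, then \eqref{path} becomes
\begin{equation}\label{Phi}
\Phi(z)=-\int_{-\infty}^{\psi(z)}\omega\bigl(W_c(z)\bigr)\,dc .
\end{equation}

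The \emph{lower envelope} $k(y)=\inf_x\psi(x,y)$ is Lipschitz. It is an infimum of superharmonic functions, hence concave. Also $k(0)=0$ and $k'(+\infty)=-\ell$.

\begin{lem}\label{L2}
Every layer satisfies $\int_\R\omega^+dc\le\frac12\ell^2$. Moreover, for almost every $y$ with $k'(y)<0$,
\begin{equation}\label{top}
\int_{-\infty}^{k(y)}\omega^+\,dc\le\tfrac12\bigl(\ell^2-k'(y)^2\bigr).
\end{equation}
\end{lem}

\begin{proof}
Fix a level $d$ for which $\Gamma^+_d$ exists. The function equal to $\psi$ in $U_d$ and to $d$ elsewhere is superharmonic. Its lower envelope $\kappa$ is concave and satisfies $\kappa'(+\infty)=-\ell$. It equals $d$ on an interval $[0,y_0]$ and decreases strictly afterwards. We claim that
\begin{equation}\label{kappa}
-\kappa''\ge\omega^+(\kappa)\qquad\text{a.e. on }(y_0,\infty).
\end{equation}

Take $y_1>y_0$ such that $\kappa$ is twice differentiable at $y_1$ and $c_1=\kappa(y_1)$ is a Lebesgue point of $\omega^+$. Choose $z_j=(x_j,y_1)\in U_d$ with $\psi(z_j)\to c_1$. Along a subsequence, $\psi(x+x_j,y)$ converges in $C^1$ near $(0,y_1)$ to a function $\psi_*\ge\kappa$ with $\psi_*(0,y_1)=c_1$. Hence $\nabla\psi_*(0,y_1)=(0,\kappa'(y_1))$. So for large $j$ a square of fixed size centred at $z_j$ lies in $U_d$, and $\psi_y\le\frac12\kappa'(y_1)<0$ in it.

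Consider a curve of level $c<c_1$ meeting this square. Its negative side lies in $U_d$, and is therefore $U_c$. Its positive side is $W_c(z_j)$. If $W_c(z_j)$ has two boundary curves, then our curve is $\Gamma_c^+$. If it has only one, then $W_c(z_j)$ contains the strip $0<y\le y_1$, because this strip does not meet $\overline{U_c}$. In that case $c<0$, and the curve is again $\Gamma^+_c$. Consequently $-\Delta\psi_*=\omega^+(\psi_*)$ in the part of the limiting square where $\psi_*<c_1$.

Let $q$ be the quadratic Taylor polynomial of $\kappa$ at $y_1$. The functions $r^{-2}(\psi_*-q)(rx,y_1+ry)$ vanish at the origin, have bounded Laplacians, and are locally bounded below by $o(1)$ as $r\to0$. By Harnack's inequality, a subsequence converges in $C^1_{\rm loc}$ to a function $h\ge0$ with $h(0)=0$ and $\nabla h(0)=0$. In the upper half-plane $-\Delta h=\omega^+(c_1)+\kappa''(y_1)$. By Hopf's lemma this constant cannot be positive, which proves \eqref{kappa}.

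Multiply \eqref{kappa} by $|\kappa'|$ and integrate, using that $\kappa'^2$ is nondecreasing. We obtain \eqref{top} with $\kappa$ in place of $k$, for almost every $y>y_0$. Letting $y\downarrow y_0$ gives $\int_{-\infty}^d\omega^+\le\frac12\ell^2$, and the first assertion follows. If $d<\max k$, then $\kappa=\min(k,d)$ on the decreasing branch of $k$. This gives \eqref{top}.
\end{proof}

\section{Proof of the main Theorem}

Part (i) is proved in the Appendix. Here we prove part (ii) with the help of Theorem~\ref{T2}, whose proof closes the section.

Put $\e=\sqrt\nu$ and measure lengths in units of $\e$. Let $I=[-1/\e,0]$, and write $X=\e x$ for the original horizontal variable. A symmetric solution has a stream function $\psi$ which is odd in $y$, and
\begin{equation}\label{vort}
\e\Delta\omega=\u\cdot\nabla\omega\quad\text{in }H,\qquad \omega(x,0)=\mathbf 1_I(x).
\end{equation}
Indeed, $\u\in W^{1,q}_{\rm loc}$ for all finite $q$, and $\omega$ differs from the Poisson integral of $\mathbf 1_I$ by a continuous function vanishing on the axis. Since $\omega\to0$ at infinity, the maximum principle gives $0\le\omega\le1$.

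For small $a>0$ the function $e^{-a(x+y)}$ is a supersolution of \eqref{vort} near infinity. Hence, for each fixed solution, $\omega$ and $\nabla\omega$ decay exponentially in every quadrant $\{x\ge x_0,\ y\ge0\}$. This justifies the integrations below. The function $G=\psi+\lambda y$ is superharmonic, vanishes on the axis and is $o(|z|)$. Therefore $G=\G\omega\ge0$.

Assume \eqref{thin} and put $\beta=(1-\vartheta)\lambda$. Then
\begin{equation}\label{out}
|\nabla G|\le\vartheta\lambda,\qquad u_1\le-\beta\qquad\text{for }y\ge\Lambda .
\end{equation}
From now on constants depend only on $\lambda,\vartheta,\Lambda$, and $\e$ is small. For $x>0$ put
\begin{equation}\label{Z}
Z(x)=\int_0^\infty\bigl(\omega^2u_1-2\e\,\omega\omega_x\bigr)dy=2\e\int_x^\infty\!\!\int_0^\infty|\nabla\omega|^2 .
\end{equation}
The second equality follows from \eqref{vort}.

\begin{lem}\label{L3}
One has $\|\u\|_{C^{1/2}(\overline H)}\le C$ and $\omega\le Ce^{-bX-cy}$ with $b,c>0$. Moreover,
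\begin{equation}\label{sup}
\sup_{x\ge x_1}\omega^2\le\frac{C\,Z(x_0)}{\e(x_1-x_0)}\qquad\text{for }0<x_0<x_1 .
\end{equation}
\end{lem}

\begin{proof}
In the strip $0<y<\Lambda$ the function $G-(\lambda+\Lambda)y+\frac12y^2$ is subharmonic and $o(|x|)$. It vanishes at the bottom and has negative normal derivative at the top. By the Phragm\'en--Lindel\"of principle it is nonpositive. With \eqref{out} this gives $-\lambda y\le\psi\le C-\beta y$. The bound for $\u$ follows from local elliptic estimates.

For $x>0$ let $m(x)=\int\omega^2dy$ and $E(x)=\int|\nabla\omega|^2dy$. From \eqref{out} and $\int_0^\Lambda\omega^2dy\le\Lambda^2E$ we get
\[
Z+\tfrac12\beta m\le CE .
\]
Since $Z\ge0$, it follows that $\sup_y\omega^2\le2\sqrt{mE}\le CE$. Since $Z'=-2\e E$, some $x\in(x_0,x_1)$ has $E(x)\le Z(x_0)/(2\e(x_1-x_0))$. The maximum principle to the right of this $x$ gives \eqref{sup}.

The same inequality gives $Z'\le-2b\e Z$ for some $b>0$. Put $A=1+Z(2)^{1/2}$. Then \eqref{sup} with $x_1-x_0=1/\e$, together with $\omega\le1$, yields $\omega\le CAe^{-bX}$ in $H$. For $y\ge\Lambda$ the function $B=e^{-bX+a\psi}$ satisfies
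\[
\u\cdot\nabla B-\e\Delta B\ge\e B\bigl(b\beta-2a^2|\u|^2-2b^2\e^2\bigr)\ge0
\]
if $a>0$ is a small constant. Comparison gives $\omega\le CAe^{-bX-cy}$.

It remains to bound $A$. The last estimate and $\omega\le1$ imply $m\le C(1+\log A)$ on $(1,2)$. Let $\rho\ge0$ be smooth, supported in $(1,2)$, with integral one. Then
\[
Z(2)\le\int Z\rho\,dx=\int_H\omega^2(u_1\rho+\e\rho')\le C(1+\log A).
\]
Hence $A\le C$.
\end{proof}

Suppose that (ii) is false, so that there are such solutions $\u_n$ with $\e_n\to0$. Passing to a subsequence, we may assume that
\[
\Theta_n(X)=\sup\{\omega_n(x,y):\ \e_nx\ge X\}
\]
converges for every rational $X$. Define the \emph{penetration distance}
\[
X_*=\inf\{X>0:\ \Theta_n(X)\to0\}\in[0,\infty].
\]
A \emph{local limit at $X$} is a locally uniform limit, along a subsequence, of $\u_n(x_n+x,y)$ with $\e_nx_n\to X$. Such limits exist by Lemma~\ref{L3}.

\begin{lem}\label{L4}
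{\rm(a)} Local limits at $X\ge-1$ are layers, with common constants $C_0,c_0$ and with $\beta\le\ell\le\lambda$.

{\rm(b)} A local limit at $X>0$ has $S\le0$.

{\rm(c)} If a local limit at $X>0$ has $u_1<0$ on a half-line $\{x=x_0,\ y\ge0\}$, then $X_*\le X$. In particular, $X_*<\infty$.

{\rm(d)} A local limit at $X\ge-1$ satisfies $|\F(\omega\eta(\psi))|\le C_\eta|X-X_*|$ for every $\eta\in C_c^\infty(\R\setminus\{0\})$.
\end{lem}

\begin{proof}
(a) The bound for $\omega$ and the equation $\div(\omega\u)=0$ pass to the limit. The limit of the translates of $G_n$ vanishes on the axis and lies between $0$ and $C+\vartheta\lambda y$. It therefore equals $\G\omega+\mu y$ with $0\le\mu\le\vartheta\lambda$. Take $\ell=\lambda-\mu$.

(b) Multiply \eqref{vort} by $y$ and integrate over $\{x>a\}$, where $a>0$. By the antisymmetry of $K$,
\[
\int_0^\infty y\,(\omega_nu_{n,1}-\e_n\partial_x\omega_n)(a,y)\,dy+N_n(a)=0 .
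\]
Average in $a$ against a smooth nonnegative weight translated by $x_n$. The first term converges by Lemma~\ref{L3}, and its viscous part disappears. The second is lower semicontinuous, because its kernel is nonnegative. Now apply Lemma~\ref{L1}(a).

(c) By \eqref{out} and locally uniform convergence, $u_{n,1}\le0$ in a vertical strip $|x-x_n-x_0|<\delta$ along the subsequence. Averaging the first expression in \eqref{Z} over this strip gives $Z_n(x_n+x_0+\delta)\le C_\delta\e_n$. By \eqref{sup}, $\Theta_n(X')\to0$ for rational $X'>X$, along the subsequence and hence along the whole sequence. Finally, if $X$ is large, every local limit at $X$ has $|\nabla g|\le Ce^{-bX}<\beta$, and so $u_1<0$ everywhere.

(d) The function $\eta(\psi_n)$ is supported in a fixed horizontal strip away from the axis, and its gradient and Laplacian are bounded. Testing \eqref{vort} with $\eta(\psi_n)\zeta(x)$ gives
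\[
\int_H\omega_n\eta(\psi_n)u_{n,1}\zeta'=-\e_n\int_H\omega_n\Delta\bigl(\eta(\psi_n)\zeta\bigr).
\]
Let $\zeta$ be the indicator of the interval with endpoints $x_n$ and $X'/\e_n$, smoothed at unit scale, where $X'>X_*$ and $X'\ne X$. The right side is at most $C_\eta|X-X'|+o(1)$ in absolute value. On the left, the contribution of the endpoint $X'/\e_n$ tends to zero. Let $n\to\infty$ and then $X'\downarrow X_*$.
\end{proof}

\noindent\textsc{Proof of Theorem~\ref{T1}}(ii). We distinguish two cases.

\medskip
\noindent\textbf{Case I.} \textsf{The vorticity does not get ahead of the force: $X_*=0$.}

By Lemma~\ref{L4}(d), the local limits at $X=0$ are recirculating. Put $\sigma_n=\omega_n-\frac12\omega_n^2$ and
\[
P_n(x)=\int_0^\infty(\omega_nu_{n,1}-\e_n\partial_x\omega_n)\,dy,\qquad
Q_n(x)=\int_0^\infty(\sigma_nu_{n,1}-\e_n\partial_x\sigma_n)\,dy .
\]
In the interior of $I$ the function $\omega_n$ attains its maximum $1$ on the axis. Therefore \eqref{vort} gives there
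\begin{equation}\label{PQ}
P_n'=-\e_n\partial_y\omega_n(x,0)\ge0,\qquad Q_n'=\e_n\int_0^\infty|\nabla\omega_n|^2dy .
\end{equation}

Smooth averages of $P_n$ over unit intervals converge to the flux $\F(\omega)$ of the corresponding local limit. This flux vanishes at $X=0$. Since $P_n$ is nondecreasing, every local limit with $x_n\in I$ has $\F(\omega)\le0$. Cover $I$ by intervals of length $2L$, apply Lemma~\ref{L1}(b), and let $n\to\infty$ and then $L\to\infty$. We obtain
\begin{equation}\label{mass}
\limsup_{n\to\infty}\ \e_n\int_I\int_0^\infty\omega_n\le2\lambda .
\end{equation}

Smooth unit averages of $Q_n$ are bounded. By \eqref{PQ}, so is $\e_n\iint|\nabla\omega_n|^2$ over the part of $I$ at distance at least $1$ from its ends. Hence there are points $x_n'<x_n''$ of $I$, at distance $o(1/\e_n)$ from its left and right ends respectively, such that this integral tends to zero over intervals of length tending to infinity centred at these points.

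Pass to local limits at $x_n'$ and $x_n''$, and let $\sigma'$, $\sigma''$ be the weak$^*$ limits of $\sigma_n$ there. They lie between zero and the limiting vorticities $\omega'$, $\omega''$. They are transported, because $\div(\sigma_n\u_n)=\e_n\Delta\sigma_n+\e_n|\nabla\omega_n|^2$. By \eqref{PQ} and \eqref{flux},
\begin{equation}\label{grad}
\lim\e_n\int_{x_n'}^{x_n''}\!\!\int_0^\infty|\nabla\omega_n|^2=\F(\sigma'')-\F(\sigma')\le\int(\omega'')^-dc+\int(\omega')^+dc\le\lambda^2 .
\end{equation}
In the last step we used $(\omega'')^-=(\omega'')^+$ and Lemma~\ref{L2}.

On the other hand, for $x$ in the interior of $I$,
\[
1=\omega_n(x,0)^{3/2}\le\tfrac32\int_0^\infty\omega_n^{1/2}|\partial_y\omega_n|\,dy .
\]
Average this over $(x_n',x_n'')$, an interval of length $(1-o(1))/\e_n$. The Cauchy--Schwarz inequality, \eqref{mass} and \eqref{grad} give $1\le\frac94\cdot2\lambda\cdot\lambda^2$. This is impossible for $\lambda\le\frac12$.

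\medskip
\noindent\textbf{Case II.} \textsf{The vorticity gets ahead of the force: $0<X_*<\infty$.}

Take local limits at positive points $X_j\uparrow X_*$, $X_j<X_*$. By Lemma~\ref{L4}(c) and \eqref{out}, each of them has the following property:
\begin{equation}\label{rev}
\text{every segment }\{x\}\times[0,\Lambda]\text{ contains a point where }u_1\ge0 .
\end{equation}
A subsequence of these layers converges to a layer which also satisfies \eqref{rev}. This layer has $S\le0$ by Lemma~\ref{L4}(b), and it is recirculating by Lemma~\ref{L4}(d). By Theorem~\ref{T2}, some of its translates converge to $(-\ell,0)$. This contradicts \eqref{rev}. \hfill$\square$

\medskip
\noindent\textsc{Proof of Theorem~\ref{T2}.}
The closure of the set of translates of the layer is compact. It consists of recirculating layers with the same $S$. By Birkhoff's recurrence theorem it contains a uniformly recurrent layer, which we again call $\psi$. We shall prove that its lower envelope satisfies
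\begin{equation}\label{main}
S\ge\frac12\int_{\{k>0\}}k'^2\,dy+\frac12\int_{\{k\le0\}}(k'+\ell)^2\,dy .
\end{equation}
This suffices. Indeed, it gives $S\ge0$. If $S=0$, it gives $k=-\ell y$, that is, $\inf_xg(x,1)=0$. Then some limit of translates of $g$ vanishes at $(0,1)$, and therefore identically, by the strong minimum principle.

Put $h=\psi-k$ and $g_*=k+\ell y=\inf_xg$. Then $0\le h\le C$, $g_*'\ge0$ and $|\nabla h|\le C/(1+y)$. Fix $\delta\in(0,1)$ and a height $T>1$ at which $k$ is differentiable. By uniform recurrence there is $r\ge1$ such that
\begin{equation}\label{rec}
\text{every horizontal segment of length $r$ in }\{0\le y\le T\}\text{ meets }\{h<\delta\}.
\end{equation}
Let $L>r$. Take a cutoff $0\le\chi(x)\le1$ equal to $1$ for $|x|\le L$ and to $0$ for $|x|\ge L+1$, with derivatives bounded independently of $L$. Set $\varphi=\chi h$ in $\Pi=\{0<y<T\}$.

\smallskip
\emph{Step 1. Symmetrization.} Let $\varphi^t$ be the continuous Steiner symmetrization of $\varphi$ in the variable $x$. We use the following facts from \cite{Brock}, valid for nonnegative Lipschitz functions with compact support.
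\begin{itemize}
\item The symmetrization acts on the superlevel sets on each horizontal line and preserves inclusion.
\item On a finite union of disjoint intervals it keeps the lengths and moves each midpoint $m$ to $e^{-t}m$, until two intervals meet.
\item The function $\varphi^t$ is Lipschitz, and its Dirichlet integral does not exceed that of $\varphi$.
\end{itemize}
We apply them to the even reflection of $\varphi$ across $y=T$. By convexity,
\begin{equation}\label{PS}
\int_\Pi\nabla\varphi\cdot\nabla(\varphi^t-\varphi)\le0 .
\end{equation}

If $\varphi_x(x,y)\ne0$, then $x$ is an endpoint of a component of $\{\varphi(\cdot,y)>\varphi(x,y)\}$. Let $m(x,y)$ be the midpoint of this component. Where $\varphi_x=0$, put $m=x$. Then
\begin{equation}\label{cake}
(x-m)\varphi_x\le0,\qquad \int_\R|x-m|\,|\varphi_x|\,dx=\int_\R\varphi\,dx .
\end{equation}

By the first two facts, $\varphi^t(x,y)$ lies between the extreme values of $\varphi(\cdot,y)$ on $|x'-x|\le(L+1)t$. So $(\varphi^t-\varphi)/t$ is bounded, and it tends to zero where $\varphi_x=0$. By the second fact, it tends to $m\varphi_x$ wherever $\varphi(x,y)$ is a regular value of $\varphi(\cdot,y)$. By the one-dimensional Sard theorem, the limit is thus $m\varphi_x$ for every $y$ and almost every $x$.

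The distribution
\[
-\Delta\varphi=\chi\omega+\chi k''-2\chi'\psi_x-\chi''h
\]
is a finite measure in $\Pi$. Integrating by parts in \eqref{PS}, dividing by $t$ and letting $t\to0$, we obtain
\[
\int_\Pi m\varphi_x\,\Delta\varphi\ge\int_{y=T}m\varphi_x\varphi_y\,dx .
\]
Subtract this from the Rellich identity
\[
\int_\Pi x\varphi_x\,\Delta\varphi=\frac12\int_\Pi(\varphi_y^2-\varphi_x^2)+\int_{y=T}x\varphi_x\varphi_y\,dx .
\]
In view of \eqref{cake} and $|\varphi_y(x,T)|\le C/T$, the result is
\begin{equation}\label{St}
\frac12\int_\Pi(\varphi_y^2-\varphi_x^2)\ge\int_\Pi|x-m|\,|\varphi_x|\,(-\Delta\varphi)-\frac{CL}T .
\end{equation}

\emph{Step 2. The ends.} Let $L<|x|<L+1$. Where $\varphi\ge\delta$, we have $|x-m|\le r$ by \eqref{rec}. Where $\varphi<\delta$, we have $|\varphi_x|\le C\delta^{1/3}$, since $\varphi\ge0$ and $\varphi_x$ is $\frac12$-H\"older in $x$. Hence these zones contribute to \eqref{St} at most
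\[
\mathcal E=C_T\bigl(r+L\delta^{1/3}\bigr).
\]
The constant $C_T$ in $\mathcal E$ may change from line to line.

\smallskip
\emph{Step 3. The envelope.} Let $\Pi_L=(-L,L)\times(0,T)$. We have $h_y^2=g_y^2-g_*'^2-2g_*'h_y$ and $-\int_0^Tg_*'h_y\,dy\le\int_0^Th\,k''$. So the left side of \eqref{St} is at most
\[
\frac12\int_{\Pi_L}(g_y^2-g_x^2-g_*'^2)+\int_{\Pi_L}h\,k''+\mathcal E .
\]
Since $k''\le0$, by \eqref{cake} the term with $k''$ on the right side is at least $\int_{\Pi_L}h\,k''-\mathcal E$. These two terms cancel, and
\begin{equation}\label{St2}
\frac12\int_{\Pi_L}(g_y^2-g_x^2-g_*'^2)\ge\int_{\Pi_L}\omega\,|x-m|\,|\psi_x|-\frac{CL}T-\mathcal E .
\end{equation}

\emph{Step 4. The vorticity.} Put $\Phi_*(y)=-\int_{-\infty}^{k(y)}\omega^+dc$. For $c<k(y)$ the set $W_c(x,y)$ contains a whole horizontal line, so $\omega(W_c)=\omega^+(c)$. Thus \eqref{Phi} reads
\[
\Phi_*(y)-\Phi(x,y)=\int_{k(y)}^{\psi(x,y)}\omega\bigl(W_c(x,y)\bigr)\,dc .
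\]

Let $J$ be a bounded component of $\{\psi(\cdot,y)>c\}$. Both its ends lie on the boundary of one component $W$ of $\{\psi>c\}$. Since the layer is recirculating, $\omega$ has the value $\omega(W)$ at both ends. If $c>k(y)+\delta$, then $|J|\le r$ by \eqref{rec}. Substitute $c=\psi(x,y)$ and keep only the components $J\subset(-L,L)$ with $c>k(y)+\delta$. For almost every $y$ we get
\[
\int_{-L}^L\omega\,|x-m|\,|\psi_x|\,dx\ge\int_{k(y)+\delta}^\infty\sum_J\omega(W)\,|J|\,dc\ge\int_{-L+r}^{L-r}(\Phi_*-\Phi-C\delta)\,dx .
\]
Insert this in \eqref{St2} and divide by $2L$. Let $L\to\infty$, then $\delta\to0$, and then $T\to\infty$. By \eqref{S1},
\begin{equation}\label{S2}
S\ge\int_0^\infty\Bigl(\Phi_*+\tfrac12(k'+\ell)^2\Bigr)dy .
\end{equation}

\emph{Step 5. Conclusion.} Where $k\le0$ we have $\Phi_*=0$. Where $k>0$, Lemma~\ref{L2} gives $\Phi_*\ge-\frac12\ell^2$, so the integrand in \eqref{S2} is at least $\frac12k'^2+\ell k'$. The integral of $k'$ over the interval $\{k>0\}$ is zero. This proves \eqref{main}. \hfill$\square$

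\section{Appendix}

We prove Theorem~\ref{T1}(i). Measure velocities in units of $\lambda$ and lengths in units of $\e=\sqrt{\nu/\lambda}$, and put $X=\e x$. The problem becomes
\begin{equation}\label{A}
\e\Delta\omega=\u\cdot\nabla\omega\ \text{ in }H,\qquad \omega(x,0)=\gamma\,\mathbf 1_I(x),\qquad \psi=\G\omega-y ,
\end{equation}
with $\gamma=\lambda^{-3/2}$ and $I=[-1/\e,0]$. Both $\gamma$ and $\e$ are small when $\lambda$ is large.

Let $s=\frac78$ and $\mathcal Lh=h''+\frac12\xi h'+sh$. The function $h_0=\xi e^{-\xi^2/4}$ satisfies $\mathcal Lh_0=-\frac18h_0$. Choose a smooth $h_1>0$ on $[0,\infty)$ which equals $\xi^{-4}$ for large $\xi$ and has $\mathcal Lh_1(0)<0$. For small $\delta>0$, a suitable multiple $h$ of $h_0+\delta h_1$ is comparable with $(1+\xi)^{-4}$ and satisfies
\[
h(0)=1,\qquad \mathcal Lh\le-ch,\qquad (1+\xi)|h'|+(1+\xi)^2|h''|\le Ch .
\]
Fix a large constant $M$ and define
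\[
B(X,Y)=\begin{cases}e^M|X|^{-s}h\bigl(Y/\sqrt{|X|}\bigr),&X\le-1,\\ e^{-MX}h(Y),&X\ge-1.\end{cases}
\]
Then $-B_X-B_{YY}\ge cB/\max(1,-X)$ for $X\ne-1$, and $B_X$ jumps downwards at $X=-1$. The function $\overline B(x,y)=\sup_{y/2\le Y\le y}B(\e x,Y)$ belongs to $L^2(H)$, tends to zero at infinity, and is at most $C(1+y)^{-2s}$.

Let $0\le\tilde\omega\le\gamma\overline B$. As for \eqref{g}, we find that $|\nabla\G\tilde\omega|\le C\gamma(1+y)^{1-2s}$ and that $\nabla\G\tilde\omega\to0$ at infinity. Put $Y=y-\G\tilde\omega\in[y/2,y]$, and let $\tilde\u$ be the flow with stream function $-Y$. For $X\neq-1$,
\[
\frac1\e(\tilde\u\cdot\nabla-\e\Delta)B(\e x,Y)=\tilde u_1B_X-|\tilde\u|^2B_{YY}-\tilde\omega B_Y-2\e Y_xB_{XY}-\e^2B_{XX}.
\]
Since $s>\frac12$, the right side differs from $-B_X-B_{YY}$ by at most $C(\gamma+\e)B/\max(1,-X)$. Hence for large $\lambda$ the function $\gamma B(\e x,Y)$ is a supersolution, and it dominates the boundary values in \eqref{A}.

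The linear problem \eqref{A} with velocity $\tilde\u$ therefore has a solution with $0\le\omega\le\gamma\overline B$. It is unique by the maximum principle. Weak$^*$ convergence of $\tilde\omega$ implies locally uniform convergence of $\tilde\u$, so the map $\tilde\omega\mapsto\omega$ is weakly$^*$ continuous. By the Schauder--Tychonoff theorem it has a fixed point.

Extending $\psi$ oddly in $y$, we obtain a symmetric solution of \eqref{NS}, \eqref{data}. It is a $D$-solution because $\omega\in L^2$. In the original units, $|\u-\u_\infty|\le C\gamma\lambda=C\lambda^{-1/2}$. \hfill$\square$

\end{document}
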